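\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hyp}{\ensuremath{(\mathrm{H}_{n-1})}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Abundance for non-RC uniruled pairs via pencils]{A simpler proof of abundance for uniruled pairs which are not rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazi\'c proved that, granted the Minimal Model Program in lower dimensions, a projective log canonical pair with pseudoeffective log canonical class has a good model when the underlying variety is uniruled but not rationally connected. We give a proof which needs no subadditivity theorem for the Kodaira dimension, and no prior nonvanishing theorem or minimal model for the pair itself. These are replaced by the construction of a single pencil, using weak positivity and linear algebra.
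\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a complex projective log canonical pair with $K_X+\Delta$ pseudoeffective. The Minimal Model Program (MMP) looks for a \emph{good model} of this pair, that is, a minimal model with semiample log canonical divisor. It is natural to argue by induction on $n=\dim X$, under the following hypothesis.

\begin{quote}
\Hyp\quad Every non-uniruled projective klt pair of dimension $n-1$ whose boundary is a $\Q$-divisor has a good model.
\end{quote}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Laz23}. As there, $\Delta$ may have real coefficients.

\begin{thmA}[Lazi\'c]\label{thm:A}
Assume \Hyp. Let $(X,\Delta)$ be an $n$-dimensional projective log canonical pair with $K_X+\Delta$ pseudoeffective, where $X$ is uniruled and is not rationally connected. Then $(X,\Delta)$ has a good model, and $K_X+\Delta$ is semiample whenever it is nef.
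\end{thmA}

Good models exist in dimension $3$, see \cite{KMM94}, so for $n=4$ the result is unconditional. We obtain Theorem \ref{thm:A} by applying the next statement, also from \cite{Laz23}, to the maximal rationally connected (MRC) fibration.

\begin{thmA}[Lazi\'c]\label{thm:B}
Assume \Hyp. Let $(X,\Delta)$ be an $n$-dimensional projective log canonical pair with $K_X+\Delta$ pseudoeffective. Suppose that there is a dominant rational map $f\colon X\dashrightarrow Y$ to a non-uniruled projective variety with $0<\dim Y<n$. Then $(X,\Delta)$ has a good model, and $K_X+\Delta$ is semiample whenever it is nef.
\end{thmA}

Suppose that $(X,\Delta)$ is klt and that $f$ is a morphism. If $K_X+\Delta$ is not big over $Y$, then a relative MMP and the canonical bundle formula lower the dimension. The difficulty is the case where $K_X+\Delta$ is big over $Y$. The proof of Theorem \ref{thm:A} in \cite{Laz23} handles it with the subadditivity theorem of Kov\'acs and Patakfalvi \cite[Theorem 9.9]{KP17}, which rests on the moduli theory of stable pairs. That proof also uses, in dimension $n$,
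\begin{itemize}
\item nonvanishing for uniruled pairs \cite[Theorem 1.1]{LM21},
\item the existence of good models in positive Kodaira dimension \cite{Lai11},
\item the existence of minimal models \cite{LT22} and Shokurov polytopes, in order to allow real coefficients, and
\item the analysis of pseudoeffective thresholds in \cite[Proposition 4.2]{LM21}, in order to allow log canonical singularities.
\end{itemize}
The proof of Theorem \ref{thm:B} in \cite{Laz23} goes through \cite{Has20}, which again depends on \cite{KP17}. An analytic approach to the subadditivity theorem has appeared in \cite{FPM26}; substituting it would not affect the four inputs above. Finally, the preprints \cite{Ope26,HJL26} give proofs of the existence of good models in general. Their results contain both theorems, but require the much harder nonvanishing theorem for non-uniruled varieties, and we do not use them.

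We replace subadditivity and all four inputs by one unconditional statement.

\begin{thmA}\label{thm:pencil}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair, and let $f\colon X\to Y$ be a fibration onto a non-uniruled variety with $\dim Y<\dim X$. Suppose that $K_X+\Delta$ is big over $Y$. Then:
\begin{enumerate}[\normalfont (a)]
\item $K_X+\Delta$ is pseudoeffective;
\item if $K_X+\Delta$ is not big, there is a nonconstant rational function on $X$, with divisor of poles $G$, such that $K_X+\Delta+tG$ is not big for any $t\geq0$.
\end{enumerate}
\end{thmA}

Part (a) is a well-known consequence of weak positivity. Part (b) provides a map to $\PP^1$ over which $K_X+\Delta$ is \emph{not} big. Thus the difficult case becomes the easy case for a different fibration.

Here is the idea behind (b). Measure degrees on $X$ by a supporting hyperplane of the pseudoeffective cone at $K_X+\Delta$. Weak positivity bounds the degrees of pluricanonical direct images from below, and Taylor expansion along the fibres then bounds them from above, so these degrees are zero. If there were no pencil of degree zero, the log canonical model of a very general fibre would look the same at all its very general points. This is impossible, since a variety of log general type has only finitely many automorphisms.

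We keep from the MMP the canonical bundle formula, the results of \cite{BCHM,HH20}, and the theorem of Lazi\'c and Meng that \Hyp\ implies the existence of good models for log canonical pairs of dimension less than $n$. The proof in \cite{Laz23} relies on these too. The last result uses some of the inputs listed above in lower dimensions. It cannot really be avoided: Theorem \ref{thm:A}, applied to products with an elliptic curve, implies abundance for uniruled pairs of dimension $n-1$.

Several ideas are borrowed. The easy case is argued as in \cite[Proposition 3.2]{LP18} and \cite{Laz23}; see also \cite[Proposition 3.2]{Laz24}. The passage from klt to log canonical pairs combines a perturbation from \cite[Section 3]{Has20} with the adjunction argument and the comparison of supports in \cite{LM21}. Recording a fibre by the kernel of a multiplication map is the method of Viehweg and Koll\'ar \cite{Vie83b,Kol90}, which also underlies \cite{KP17}. Our Taylor expansions play the role of the Wronskian in \cite{Ara71}. Lemma \ref{lem:homogeneous} is a variant of the Bochner principle for tensors, in the spirit of \cite{Bog78} and of Gromov's open orbit theorem \cite{Gro88}.

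\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, and we follow the terminology of \cite{KM98}. Boundaries are effective $\R$-divisors. By a \emph{fibration} we mean a surjective morphism of normal projective varieties whose fibres are connected. Points are \emph{very general} if they lie outside a fixed countable union of proper closed subsets.

Let $(X,\Delta)$ be log canonical and let $\pi\colon X'\to X$ be a log resolution. Write $K_{X'}+\Delta'=\pi^*(K_X+\Delta)+E$, where $\Delta',E\geq0$ share no component. We call $(X',\Delta')$ a \emph{log smooth model} of $(X,\Delta)$. It is dlt, and it is klt if $(X,\Delta)$ is.

\subsection*{Abundant divisors}
A pseudoeffective $\R$-Cartier divisor on a normal projective variety is \emph{abundant} if its invariant Iitaka dimension $\kappa_\iota$ equals Nakayama's numerical dimension $\kappa_\sigma$. Big divisors are abundant, and an abundant divisor is $\R$-linearly equivalent to an effective one.

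Both dimensions are unchanged by $\R$-linear equivalence, by pullback under a surjective morphism, and by adding an effective exceptional divisor to a birational pullback. For an effective divisor they depend only on its support. See \cite[\S2.2]{HH20} for these facts. In particular, when proving that $K_X+\Delta$ is abundant, we may pass to a log smooth model or run an MMP.

\subsection*{Good models}
We quote the following results.

\begin{thm}\label{thm:mmp}
Assume \Hyp, and let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudoeffective.
\begin{enumerate}[\normalfont (a)]
\item If $\dim X<n$, then $(X,\Delta)$ has a good model, and so $K_X+\Delta$ is abundant.
\item If $\dim X=n$ and $K_X+\Delta$ is abundant, then $(X,\Delta)$ has a good model, and $K_X+\Delta$ is semiample whenever it is nef.
\item Suppose that $\dim X=n$, that $(X,\Delta)$ is $\Q$-factorial dlt, and that $X\to Z$ is a fibration with $\dim Z>0$. Then some $(K_X+\Delta)$-MMP over $Z$ ends with a pair $(X',\Delta')$ admitting a fibration $\tau\colon X'\to T$ over $Z$ such that $K_{X'}+\Delta'\sim_\R\tau^*A$, with $A$ ample over $Z$.
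\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.3 and Lemmas 2.3 and 2.4]{LM21}. Given (a), parts (b) and (c) are the absolute and relative cases of \cite[Theorems 1.2 and 1.7]{HH20}. For (b) in this form see \cite[Lemma 4.1]{LM21}. For (c), note that $K_X+\Delta$ is abundant on a very general fibre over $Z$ by (a).

\begin{thm}[{\cite[Theorem 0.2]{Amb05}, \cite[Theorem 3.1]{FG12}}]\label{thm:cbf}
Let $(X,\Delta)$ be a klt pair and let $\tau\colon X\to T$ be a fibration with $K_X+\Delta\sim_\R\tau^*A$ for some $\R$-Cartier divisor $A$. Then $K_X+\Delta\sim_\R\tau^*(K_T+\Delta_T)$ for some klt pair $(T,\Delta_T)$.
\end{thm}

\subsection*{Weak positivity}
A torsion free sheaf $\mathcal E$ on a smooth projective variety $Y$ is \emph{weakly positive} if, for each ample divisor $H$ and each integer $k>0$, there is $l>0$ such that the reflexive hull of $\Sym^{kl}\mathcal E\otimes\OO_Y(lH)$ is generically generated by global sections. The tensor powers of such a sheaf, modulo torsion, are weakly positive as well \cite[Lemma 3.2]{Vie83b}. We need the logarithmic form of Viehweg's theorem.

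\begin{thm}[{\cite[Theorem 4.13]{Cam04}, \cite[Theorem 1.1]{Fuj17}}]\label{thm:wp}
Let $f\colon X\to Y$ be a fibration between smooth varieties, let $(X,B)$ be a log smooth klt pair, and let $m>0$ be an integer with $mB$ integral. Then $f_*\OO_X\big(m(K_{X/Y}+B)\big)$ is weakly positive.
\end{thm}

For a fibration $f\colon X\to Y$, a prime divisor on $X$ is \emph{$f$-exceptional} if its image has codimension at least $2$ in $Y$. By flattening \cite[Lemma 7.3]{Vie83a}, there are resolutions $\pi\colon X'\to X$ and $Y'\to Y$ such that $f$ lifts to a fibration $f'\colon X'\to Y'$ and every $f'$-exceptional divisor is $\pi$-exceptional. This remains true if $X'$ is blown up further.

\subsection*{Automorphisms}
A smooth quasi-projective variety is \emph{of log general type} if it equals $W\setminus\Gamma$, where $W$ is smooth and projective, $\Gamma$ is a reduced simple normal crossings divisor, and $K_W+\Gamma$ is big. Such a variety has a finite automorphism group \cite[Theorem 11.12]{Iit82}.

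\section{Proofs of the main results}\label{sec:main}

In this section we deduce Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:pencil}, which is proved independently in Section \ref{sec:pencil}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:mmp}(b), we only have to show that $K_X+\Delta$ is abundant. A finite cover of $Y$ is not uniruled. So, after taking a log smooth model and the Stein factorisation, we may assume that $(X,\Delta)$ is log smooth and $f$ is a fibration.

\medskip

\emph{Step 1. The klt case.}
We may assume that $K_X+\Delta$ is not big. We claim that, on a suitable log smooth model, there is a fibration $X\to Z$ with $\dim Z>0$ such that $K_X+\Delta$ is not big over $Z$.

If $K_X+\Delta$ is not big over $Y$, take $Z=Y$. Otherwise, take the rational function from Theorem \ref{thm:pencil}(b) and a log smooth model $(X',\Delta')$ on which it defines a morphism $g\colon X'\to\PP^1$. If $K_{X'}+\Delta'$ were big over $\PP^1$, then $K_{X'}+\Delta'+tg^*(\infty)$ would be big for $t\gg0$, and so would its pushforward $K_X+\Delta+tG$. This is false, so the Stein factorisation of $g$ proves the claim.

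Now apply Theorem \ref{thm:mmp}(c) to $X\to Z$. After the MMP we have a fibration $\tau\colon X\to T$ with $K_X+\Delta\sim_\R\tau^*A$, and $\dim T<n$ because $K_X+\Delta$ is not big over $Z$. By Theorem \ref{thm:cbf} we have $K_X+\Delta\sim_\R\tau^*(K_T+\Delta_T)$ with $(T,\Delta_T)$ klt. The divisor $K_T+\Delta_T$ is pseudoeffective, hence abundant by Theorem \ref{thm:mmp}(a). Therefore $K_X+\Delta$ is abundant.

\medskip

\emph{Step 2. The general case.}
Apply Theorem \ref{thm:mmp}(c) to $f$. We may then assume that $(X,\Delta)$ is $\Q$-factorial dlt and that $K_X+\Delta\sim_\R\tau^*A$, where $\tau\colon X\to T$ is a fibration over $Y$ and $A$ is pseudoeffective and ample over $Y$. Put $S=\lfloor\Delta\rfloor$.

Suppose that a component $S_0$ of $S$ dominates $T$. Adjunction gives a dlt pair $(S_0,\Delta_0)$ with $K_{S_0}+\Delta_0\sim_\R(\tau|_{S_0})^*A$. This divisor is abundant by Theorem \ref{thm:mmp}(a), hence so are $A$ and $K_X+\Delta$.

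Otherwise, $S\leq\tau^*H$ for some effective Cartier divisor $H$ on $T$. Fix $0<\varepsilon<1$ such that $A-\varepsilon H$ is ample over $Y$. The pair $(X,\Delta-\varepsilon S)$ is klt, and
$$K_X+\Delta-\varepsilon S\sim_\R\tau^*(A-\varepsilon H)+\varepsilon(\tau^*H-S)$$
is pseudoeffective over $Y$. Adding arbitrarily small general ample divisors to the boundary and applying Theorem \ref{thm:pencil}(a), we see that $K_X+\Delta-\varepsilon S$ is pseudoeffective. By Step 1 it is abundant, hence $\R$-linearly equivalent to some $N\geq0$. Step 1 also shows that $K_X+\Delta-\frac\varepsilon2S\sim_\R N+\frac\varepsilon2S$ is abundant. Since $N+\frac\varepsilon2S$ and $N+\varepsilon S$ have the same support, $K_X+\Delta\sim_\R N+\varepsilon S$ is abundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Y$ be a smooth projective model of the base of the MRC fibration of a resolution of $X$, see \cite[Section IV.5]{Kol96}. The assumptions on $X$ give $0<\dim Y<n$, and $Y$ is not uniruled by \cite[Corollary 1.4]{GHS03}. Thus Theorem \ref{thm:B} applies.
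\end{proof}

\section{On relatively big pairs}\label{sec:pencil}

We now prove Theorem \ref{thm:pencil}. No hypothesis in lower dimensions is made in this section.

Let $X$ be a smooth projective variety, and let $\deg\colon N^1(X)_\R\to\R$ be a linear form which is nonnegative on effective divisors. Call a dense open set $U\subseteq X$ \emph{large} if every prime divisor in $X\setminus U$ has degree zero. For a coherent sheaf on a large set $U$, the first Chern class is a divisor class on $X$ defined up to such divisors, so the sheaf has a well-defined degree. This degree is additive in exact sequences. A torsion sheaf has nonnegative degree, and if the degree is zero, then the complement of its support in $U$ is large. To \emph{shrink} $U$ means to replace it by a smaller large set; this changes no degrees.

Call a vector bundle on $U$ \emph{nonpositive} if all its coherent subsheaves have degree at most zero. This property passes to locally free subsheaves, to extensions, and to twists by line bundles of degree at most zero. It is preserved when $U$ is shrunk. We write $V(x)$ for the fibre of a sheaf $V$ at a point $x$.

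\begin{lem}\label{lem:quotients}
In the situation of Theorem \ref{thm:wp}, put $\mathcal E=f_*\OO_X\big(m(K_{X/Y}+B)\big)$. Let $U$ be a large set which maps into the locus where $\mathcal E$ is locally free, and put $V=(f^*\mathcal E)|_U$. If a coherent sheaf $Q$ on $U$ receives a generically surjective map from some tensor power $V^{\otimes a}$, then $\deg Q\geq0$.
\end{lem}

\begin{proof}
Dividing by torsion does not raise the degree, so we may assume that $Q$ is torsion free of rank $r>0$. Then there is a nonzero map $V^{\otimes ar}\to\det Q$. Let $H$ be an ample divisor on $Y$ and let $k>0$. By weak positivity, $\Sym^{kl}(V^{\otimes ar})\otimes\OO_U(lf^*H)$ is generically generated by its sections on $U$ for some $l>0$. Hence $(\det Q)^{\otimes kl}\otimes\OO_U(lf^*H)$ has a nonzero section, and $k\deg Q+\deg f^*H\geq0$. Now let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:homogeneous}
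Suppose that the divisor of poles of every nonconstant rational function on $X$ has positive degree. Let $V$ be a vector bundle on a large set $U$ whose tensor powers are all nonpositive, and let $W_i\subseteq V^{\otimes a_i}$ be finitely many coherent subsheaves with $\deg W_i\geq0$. Then for any two very general points $x,x'\in U$ there is an isomorphism $V(x)\to V(x')$ which carries $W_i(x)$ to $W_i(x')$ for all $i$.
\end{lem}

\begin{proof}
\emph{Step 1.}
Let $\mathcal G$ be a nonpositive vector bundle on $U$. We show that there is a dense open set on which no nonzero element of $H^0(U,\mathcal G)$ has a zero.

Choose a maximal family $s_1,\dots,s_q\in H^0(U,\mathcal G)$ which is linearly independent over $\C(X)$. Any section $s$ can be written as $\sum\varphi_js_j$ with $\varphi_j\in\C(X)$. Let $\mathcal S\subseteq\mathcal G$ be the subsheaf generated by $s,s_1,\dots,s_q$. Then $\sigma=s_1\wedge\dots\wedge s_q$ is a nonzero section of $\det\mathcal S$. Replacing $s_j$ by $s$ shows that $\varphi_j\sigma$ is a section too. So on $U$ the poles of $\varphi_j$ are bounded by the zero divisor of $\sigma$, whose degree is $\deg\mathcal S\leq0$. By hypothesis, $\varphi_j$ is constant. Thus $s_1,\dots,s_q$ is a basis of $H^0(U,\mathcal G)$ over $\C$, and we take the open set where their values are linearly independent.

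\medskip

\emph{Step 2.}
Discard the $W_i$ which are zero. After saturating the others and shrinking $U$, we may assume that they are subbundles. By antisymmetrisation, $L=\bigotimes_i\det W_i$ is a line subbundle of some $V^{\otimes a}$. The line $L(x)\subseteq V(x)^{\otimes a}$ determines all the subspaces $W_i(x)$, as the Pl\"ucker and Segre maps are injective. Since $\deg L\geq0$, the bundles
$$\mathcal G_k=V^{\otimes ak}\otimes L^{\otimes(-k)},\qquad k\geq1,$$
are nonpositive. Let $x$ and $x'$ lie in the open sets given by Step 1 for all the $\mathcal G_k$. Identify $V(x)$ and $V(x')$ with $\C^r$, and let $v,v'\in(\C^r)^{\otimes a}$ span $L(x)$ and $L(x')$. We must show that $[v]$ and $[v']$ lie in the same $\GL_r$-orbit in the space of lines of $(\C^r)^{\otimes a}$.

Fix $k\geq1$. By complete reducibility, there is a $\GL_r$-equivariant endomorphism $p$ of $(\C^r)^{\otimes ak}$ whose kernel is the span of the vectors $(gv)^{\otimes k}$, $g\in\GL_r$. As $p$ commutes with the transition functions of $V^{\otimes ak}$, it defines an endomorphism of this bundle. Its restriction to $L^{\otimes k}$ is a section of $\mathcal G_k$ which vanishes at $x$, hence everywhere. Evaluating at $x'$, we find that $(v')^{\otimes k}$ lies in the span of the $(gv)^{\otimes k}$. So every form of degree $k$ which vanishes on the orbit of $[v]$ vanishes at $[v']$.

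As $k$ is arbitrary, $[v']$ lies in the closure of the orbit of $[v]$. By symmetry the two orbits have the same closure. Each is open in this closure, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Let $\alpha$ be a linear form on $N^1(X)_\R$ which is nonnegative on the pseudoeffective cone and satisfies $\alpha(K_X+\Delta)\leq0$. We will show that
\begin{equation}\label{eq:goal}
\alpha(K_X+\Delta)=0\quad\text{and}\quad\alpha(G)=0,
\end{equation}
where $G$ is the divisor of poles of some nonconstant rational function. This suffices. Indeed, if $K_X+\Delta$ were not pseudoeffective, we could choose $\alpha$ with $\alpha(K_X+\Delta)<0$, so (a) follows. If $K_X+\Delta$ is not big, we can choose $\alpha\neq0$. Then $\alpha$ is positive on big classes and vanishes on $K_X+\Delta+tG$, so (b) follows.

Choose $\pi\colon X'\to X$ and $f'\colon X'\to Y'$ by flattening as in Section \ref{sec:prelim}, with $\pi$ a log resolution of $(X,\Delta)$, and define $\deg=\alpha\circ\pi_*$ on $N^1(X')_\R$. It is enough to prove \eqref{eq:goal} for this form and the log smooth model $(X',\Delta')$. Dropping the primes, we may therefore assume that $(X,\Delta)$ is log smooth, that $Y$ is smooth, that $\deg(K_X+\Delta)\leq0$, and that all $f$-exceptional divisors have degree zero. The divisor $K_Y$ is pseudoeffective by \cite[Corollary 0.3]{BDPP}.

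\medskip

\emph{Step 1. The direct images.}
Let $D$ be the reduced divisor with the same support as $\Delta$. Choose a $\Q$-divisor $B$ such that $K_X+B$ is big over $Y$, and such that $B$ and $\Delta-B$ are both effective with support $D$. By \cite[Theorem 1.2]{BCHM}, the klt pair $(X,B)$ has a log canonical model over $Y$. Hence we can fix a sufficiently divisible $m>0$, and then an integer $d>0$, such that $M=m(K_{X/Y}+B)$ is integral and a general fibre $F$ of $f$ has the following properties:
\begin{enumerate}[\normalfont (i)]
\item the space $R=H^0(F,M|_F)$ defines the birational contraction $\psi\colon F\dashrightarrow F_c\subseteq\PP(R)$ to the log canonical model $(F_c,B_c)$ of $(F,B|_F)$;
\item $F_c$ is cut out in $\PP(R)$ by forms of degree $d$;
\item the subspace $R'=H^0\big(F,(M-D)|_F\big)$ of $R$ is nonzero.
\end{enumerate}
Here $\PP(R)$ is the space of hyperplanes in $R$.

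The sheaves $f_*\OO_X(M)$, $f_*\OO_X(dM)$ and $f_*\OO_X(M-D)$ are locally free on an open subset of $Y$ whose complement has codimension at least $2$. Its preimage $U$ is large. Let $V$, $V_d$ and $V'\subseteq V$ be the pullbacks of these three sheaves to $U$. Lemma \ref{lem:quotients} applies to $V$. It also applies to $V'$, with the boundary $B-\frac1mD\geq0$, and so $\deg V'\geq0$.

The evaluation map $V\to\OO_U(M)$ is nonzero, hence $\deg M\geq0$ by Lemma \ref{lem:quotients}. Thus the three terms on the right of
$$0\geq\deg(K_X+\Delta)=\tfrac1m\deg M+\deg f^*K_Y+\deg(\Delta-B)$$
are nonnegative, and so they all vanish. This proves the first half of \eqref{eq:goal}. It also shows that each component of $D$ has degree zero, whence
\begin{equation}\label{eq:zero}
\deg M=\deg K_{X/Y}=0.
\end{equation}

\medskip

\emph{Step 2. We show that $\deg V=0$, and that $V_d$ and all tensor powers of $V$ are nonpositive.}
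Put $\Omega=\Omega^1_{U/Y}$. Let $J^k(iM)$ be the sheaf of $k$-jets of $\OO_U(iM)$ along the fibres of $f$, that is, its sheaf of relative principal parts of order $k$. For $J=J^1(M)$ there is an exact sequence
$$0\to\Omega\otimes\OO_U(M)\to J\to\OO_U(M)\to0.$$
Since $c_1(\Omega)=K_{X/Y}|_U$, we get $\deg J=0$ from \eqref{eq:zero}. The $1$-jet map $V\to J$ is generically surjective, because $\psi$ is an immersion at a general point of $F$. By Lemma \ref{lem:quotients}, every quotient of every $J^{\otimes j}$ has nonnegative degree.

In particular, the torsion subsheaf of $J$ has degree zero. After shrinking $U$ we may assume that $J$ is locally free. Then $\Omega$ is locally free, so $f$ is smooth on $U$. Each $J^{\otimes j}$ is now a vector bundle of degree zero whose quotients have nonnegative degree, so it is nonpositive. Hence so is
$$\Sym^j\Omega\subseteq\Omega^{\otimes j}\subseteq J^{\otimes j}\otimes\OO_U(-jM).$$
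As $f$ is smooth on $U$, the sheaf $J^k(iM)$ is an iterated extension of the bundles $\Sym^j\Omega\otimes\OO_U(iM)$ for $0\leq j\leq k$. Therefore it is nonpositive.

The nonzero sections of a line bundle on $F$ have bounded order of vanishing at a given point. So for $k\gg0$ the jet maps $V\to J^k(M)$ and $V_d\to J^k(dM)$ are injective at a general point, hence injective. Thus $V$ and $V_d$ are nonpositive, and Lemma \ref{lem:quotients} gives $\deg V=0$. Each $V^{\otimes a}$ then has degree zero, and it is nonpositive by Lemma \ref{lem:quotients} again.

\medskip

\emph{Step 3. The pencil.}
Consider the kernels of evaluation and of multiplication,
$$W_1=\ker\big(V\to\OO_U(M)\big)\quad\text{and}\quad W_2=\ker\big(V^{\otimes d}\to V_d\big).$$
Both maps go from a bundle of degree zero to a nonpositive bundle, so $\deg W_1\geq0$ and $\deg W_2\geq0$. Recall that also $\deg V'\geq0$. At a general point $x$ of a general fibre $F$ we have $V(x)=R$ and $V'(x)=R'$. The hyperplane $W_1(x)$ is the point $\psi(x)\in\PP(R)$. The space $W_2(x)$ is the preimage in $R^{\otimes d}$ of the space of forms of degree $d$ which vanish on $F_c$.

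Suppose that the second half of \eqref{eq:goal} fails for every nonconstant rational function. Then Lemma \ref{lem:homogeneous} applies to $W_1$, $W_2$ and $V'$. Fix a very general fibre $F$. By the lemma and (ii), for any two very general points $x,x'\in F$ there is an element of $\GL(R)$ which preserves $F_c$ and $R'$ and sends $\psi(x)$ to $\psi(x')$.

Let $\Lambda\subseteq F_c$ be the common zero locus of the linear forms in $R'$. It contains $\psi_*(D|_F)=\Supp B_c$, and $\Lambda\neq F_c$ by (iii). The linear maps just found induce automorphisms of the smooth variety
$$F^\circ=F_c\setminus(\Lambda\cup\Sing F_c).$$
Since $\dim F>0$ and $\psi$ is birational, the automorphism group of $F^\circ$ has an infinite orbit.

On the other hand, let $\rho\colon W\to F_c$ be a resolution which is an isomorphism over $F^\circ$, such that $\Gamma=W\setminus\rho^{-1}(F^\circ)$ is a simple normal crossings divisor. Then $\Gamma$ contains the strict transform of $\Supp B_c$ and all $\rho$-exceptional divisors. As $(F_c,B_c)$ is klt, we have
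$$K_W+\Gamma\geq\rho^*(K_{F_c}+B_c),$$
and $K_{F_c}+B_c$ is ample. So $F^\circ$ is of log general type, and its automorphism group is finite. This contradiction proves \eqref{eq:goal} and the theorem.
\end{proof}

\end{document}
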